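\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rmrk}{Remark}

\title[A coupling proof of a comparison inequality]{A coupling proof of the
Montgomery-Smith--Pruss comparison inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ be a sum of $n$ independent Banach-valued random variables, and
let $\tilde S_n$ be a sum of $n$ independent samples from the average of
their distributions. Montgomery-Smith and Pruss proved that
$P(\|S_n\|\ge\lambda)\le cP(\|\tilde S_n\|\ge\lambda/c)$ with an absolute
constant $c$. We construct three dependent copies $A,B,C$ of $\tilde S_n$
such that $A+B-C$ has the distribution of $S_n$. Their theorem, with $c=3$,
then follows from the triangle inequality.
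\end{abstract}

\maketitle

Let $X_1,\dots,X_n$ be independent random variables with values in a Banach
space. (As usual, random variables are strongly measurable, so that they can
be added.) In the terminology of \cite{MSP}, they \emph{regularly cover} a
random variable $Y$ when
\begin{equation}\label{eq:cover}
        P(Y\in H)=\frac1n\sum_{j=1}^n P(X_j\in H)
\end{equation}
for every Borel set $H$. We call two random variables \emph{copies} of each
other when their distributions agree; no independence is implied.

Our aim is a short, self-contained proof of the comparison inequality of
Montgomery-Smith and Pruss \cite[Theorem~1]{MSP}. Their statement is
\eqref{eq:main} below, with an unspecified absolute constant in place of
each~$3$.

\begin{thm}\label{th:main}
Suppose that the independent Banach-valued random variables $X_1,\dots,X_n$
regularly cover $\tilde X_1$, and that $\tilde X_1,\dots,\tilde X_n$ are
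independent and identically distributed. Write $S_n=X_1+\dots+X_n$ and
$\tilde S_n=\tilde X_1+\dots+\tilde X_n$. Then on some probability space
there are copies $A,B,C$ of $\tilde S_n$ such that $A+B-C$ is a copy of
$S_n$. Consequently, for every $\lambda\ge0$,
\begin{equation}\label{eq:main}
        P(\|S_n\|\ge\lambda)\le 3P(\|\tilde S_n\|\ge\lambda/3).
\end{equation}
\end{thm}

\begin{rmrk}
The comparison for symmetric summands, with other constants, is due to
Pruss~\cite{Pruss}. The argument in \cite{MSP}, which is the only earlier
proof of the general case known to us, applies that result to the
symmetrized sums. It then bounds a median of $\|S_n\|$ by combining
truncation, a comparison of second moments, the maximal inequality of
\cite{MS}, a moment inequality of Hitczenko and the Paley--Zygmund
inequality. The proof below needs none of these, nor the symmetric case.
\end{rmrk}

\begin{rmrk}
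Three ideas come from earlier work. The realization of $\tilde S_n$ by
picking a random entry in each row of a square array is taken from
\cite{MSP}. Bounding a tail by means of a signed sum of three identically
distributed terms is a device of de la Pe\~na and Montgomery-Smith
\cite{dlPMS} (see also \cite{MS}), who use $2X=(X+Y)+(X+Z)-(Y+Z)$ for
independent identically distributed $X,Y,Z$. Finally, Lemma~\ref{lem:minmax}
was suggested by a fact about labelled trees: the number of trees with a
given multiset of indegrees is the same whether edges point toward a fixed
root or toward their larger endpoint. This is a form of a conjecture of
Cotterill, proved by Du and Yin \cite{DY} and by Shin and Zeng \cite{SZ}.
The lemma is an analogue for random mappings, and we prove it directly.
\end{rmrk}

\begin{rmrk}
We do not know the smallest constant that can replace both occurrences of
$3$ in \eqref{eq:main}. It is at least $e/(e-1)$. Indeed, if $X_1\equiv1$
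and the other $X_j$ vanish, then $S_n\equiv1$, whereas
$P(\tilde S_n\ne0)=1-(1-1/n)^n\to1-1/e$.
\end{rmrk}

\begin{rmrk}
Identity \eqref{eq:identity} below holds for any array of vectors. Given
vectors $x_1,\dots,x_n$ and $m\le n$, take the $(k,j)$ entry to be $x_j$ for
$k\le m$ and $0$ for $k>m$. The same argument then gives \eqref{eq:main}
with $S_n$ and $\tilde S_n$ replaced by the sums of $m$ draws from
$x_1,\dots,x_n$, made without and with replacement, respectively. The
corresponding comparison for expectations of convex functions goes back to
Hoeffding \cite[Theorem~4]{Hoeffding}, and Gittens \cite{Gittens} asked
whether the tails can be compared up to constants.
\end{rmrk}

The proof of Theorem~\ref{th:main} rests on one lemma. We write
$[n]=\{1,\dots,n\}$, $a\wedge b=\min(a,b)$ and $a\vee b=\max(a,b)$.

\begin{lem}\label{lem:minmax}
Let $\pi,I_1,\dots,I_n$ be independent, where $\pi$ is a uniformly
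distributed permutation of $[n]$ and each $I_k$ is uniformly distributed
on $[n]$. For $k\in[n]$ put
\[
        U_k=\pi(k\wedge I_k),\qquad V_k=\pi(k\vee I_k),\qquad W_k=\pi(I_k).
\]
Then each of the sequences $U=(U_k)$, $V=(V_k)$ and $W=(W_k)$ is uniformly
distributed on $[n]^n$.
\end{lem}

\begin{proof}
For $W$ this is clear on conditioning on $\pi$.

For $U$, fix $k\in[n]$ and an event
$F=\{U_1=u_1,\dots,U_{k-1}=u_{k-1}\}$ of positive probability. We must show
that $P(U_k=u\mid F)=1/n$ for all $u\in[n]$. Let $D=\{u_1,\dots,u_{k-1}\}$.
(For $k=1$, the event $F$ is certain and $D$ is empty.)

Suppose that $u\in D$, say $u=u_i$ with $i<k$. On $F$ we have
$\pi^{-1}(u)=i\wedge I_i<k$, so that $U_k=u$ if and only if
$I_k=\pi^{-1}(u)$. Since $I_k$ is independent of $(\pi,I_1,\dots,I_{k-1})$,
which determines both $F$ and $\pi^{-1}(u)$, we get $P(U_k=u\mid F)=1/n$.

Suppose next that $u,u'\notin D$ are distinct, and let $\tau$ be their
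transposition. Replacing $\pi$ by $\tau\circ\pi$ preserves the distribution
of $(\pi,I_1,\dots,I_n)$, leaves $F$ unchanged, and interchanges the events
$\{U_k=u\}$ and $\{U_k=u'\}$. Hence the $n-|D|$ values outside $D$ share the
remaining conditional probability $1-|D|/n$ equally, and each receives
$1/n$. Thus $U$ is uniform.

For $V$, reverse the order of $[n]$. Explicitly, let $\rho(k)=n+1-k$,
$\pi'=\pi\circ\rho$ and $I'_k=\rho(I_{\rho(k)})$. Then
$\pi',I'_1,\dots,I'_n$ satisfy the hypotheses of the lemma, and
$\pi'(k\wedge I'_k)=V_{\rho(k)}$. By the case just proved,
$(V_n,\dots,V_1)$ is uniform, and hence so is $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\pi$, $I_1,\dots,I_n$ and $U,V,W$ as in Lemma~\ref{lem:minmax}.
Independently of these, take independent random variables $X_{k,j}$,
$k,j\in[n]$, with $X_{k,j}$ a copy of $X_j$. Define
\[
        A=\sum_{k=1}^n X_{k,U_k},\qquad
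        B=\sum_{k=1}^n X_{k,V_k},\qquad
        C=\sum_{k=1}^n X_{k,W_k}.
\]
By the lemma, the indices $U_1,\dots,U_n$ are independent and uniform on
$[n]$, and they are independent of the array. So the $n$ terms of $A$ are
independent, and by \eqref{eq:cover} each is a copy of $\tilde X_1$. Thus
$A$ is a copy of $\tilde S_n$, and for the same reason so are $B$ and $C$.

For every $k$, the pair $(U_k,V_k)$ is the pair $(\pi(k),W_k)$ in one order
or the other. Hence $X_{k,U_k}+X_{k,V_k}=X_{k,\pi(k)}+X_{k,W_k}$, and
summing over $k$ gives
\begin{equation}\label{eq:identity}
        A+B-C=\sum_{k=1}^n X_{k,\pi(k)}.
\end{equation}
Given $\pi$, the terms on the right are independent and consist of one copy
of each of $X_1,\dots,X_n$. Therefore $A+B-C$ is a copy of $S_n$.

Finally, if $\|A+B-C\|\ge\lambda$, then at least one of $A,B,C$ has norm at
least $\lambda/3$. Each of these three events has probability
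$P(\|\tilde S_n\|\ge\lambda/3)$, which proves \eqref{eq:main}.
\end{proof}

\end{document}
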